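# A short proof of the repair rate lower bound for distributed storage

Claude

*Autonomous unpublished manuscript*

## Abstract

A distributed storage system keeps $\mathit{dsize}$ bits of source data on $N$ nodes of $\mathit{nsize}$ bits each. Every node is erased at the times of an independent Poisson process with rate $\lambda$. The storage overhead and the erasure rate are

$$\beta=1-\frac{\mathit{dsize}}{N\cdot\mathit{nsize}},\qquad \mathit{erate}=\lambda\cdot N\cdot\mathit{nsize}.$$

Luby proved that a repairer which keeps the source data recoverable must read from the nodes at an average rate

$$\mathit{rrate}\ge\frac{\mathit{erate}}{2\beta}\tag{1}$$

asymptotically, as $N\to\infty$ and $\beta\to0$. We give a short proof of his result in its full non-asymptotic form, the Poisson Failures Theorem. The proof tracks the amount of data that has been neither read nor erased. It uses one counting lemma and one exponential moment bound, and it gives a slightly higher rate, a shorter time window and a smaller error probability.

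## I. Overview

A repairer counters node failures by reading data from nodes and writing new data back. It may use any code, and it may adapt its reads to everything it has seen. The one thing it cannot do is predict the next failure. Luby [1] showed that this limitation alone forces Inequality (1), and Luby and Richardson [3] gave repairers that asymptotically match it.

Our proof rests on the following observation. Data that has not been read is destroyed at rate $\lambda$, wherever it is stored. A slow repairer leaves a lot of data unread for a long time, so a lot of it is destroyed. The source data survives only if the amount destroyed fits within the storage overhead.

Read Rate Theorem VII.1 makes this precise. It applies to every node size, and to repairers that compute locally at the nodes. Luby's theorem, with his constants, follows by comparing formulas in Section VII-B.

### A. Practical system parameters

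Take $N=10^5$ and $\mathit{nsize}=10^{16}$, as in [1], and let the effective overhead $\beta'$ of Section III be $0.1$. With slack $\epsilon=0.1$, our theorem gives the read rate $3.645\cdot\mathit{erate}$ with error probability below $4\cdot10^{-20}$. With the same slack $\epsilon_c=0.1$, the error bound in Luby's theorem exceeds $10^{-2}$.

## II. Related work

Dimakis et al. [4] proved cut-set bounds for repairers that follow a prescribed pattern of reads. The model for arbitrary repairers, and the theorem proved here, are due to Luby [1], [2]. The only earlier proof we know is the one in those two papers. It has four stages.

1. A phase of distinct failures is replayed from a compressed state.
2. The data read from failing nodes during a phase is bounded. This uses a truncated repairer and a new inequality for processes that are supermartingales only while they are positive.
3. Phases, whose lengths the repairer can influence, are stitched together. A coupling of geometric random variables accounts for repeated failures.
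4. A further concentration bound converts numbers of failures into time.

We keep two of Luby's ideas: the overhead must absorb whatever is not read from a node before it fails, and the unpredictability of failures gives a martingale estimate. We apply them to the unread data, in continuous time, over one fixed window. A second failure of a node then destroys nothing that we count. Stages 3 and 4 disappear, and stage 2 becomes a standard exponential moment bound.

Our tools are classical. The product structure in Section V is the rectangle property of communication protocols [5], [6], and the lemma based on it takes the place of stage 1. The lemma in Section VI is a continuous-time analogue of an inequality of Freedman [7], and it uses the usual exponential martingale of a point process [8]. We prove both lemmas in full and use no result from [1].

## III. System model

The model is that of [1].

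### A. Architecture

The source data $X$ is uniform on $\{0,1\}^{\mathit{dsize}}$. The *state* of the system consists of the contents of the $N$ nodes and a global repairer memory of $\mathit{vsize}$ bits, which never fails. Let

$$F=\left\lceil\frac{N\cdot\mathit{nsize}+\mathit{vsize}-\mathit{dsize}}{\mathit{nsize}}\right\rceil,\qquad \beta'=\frac FN,\qquad M=2F.$$

Thus $F$ is the spare capacity measured in nodes, and

$$\mathit{vsize}+(N-F)\cdot\mathit{nsize}\le\mathit{dsize}.\tag{2}$$

Also, $\beta\le\beta'\le\beta+\mathit{vsize}/(N\cdot\mathit{nsize})+1/N$. We assume $0<\beta'\le 1/2$.

### B. Failures

Each node fails at the times of its own Poisson process with rate $\lambda$, independently of the other nodes and of $X$. A failure sets the contents of the node to zero.

We observe the system from a starting time $t_0$, and we condition on an arbitrary failure history up to and including $t_0$. The *start state* is the state after any failure at $t_0$ and before any repairer step at $t_0$. It can be any function of $X$.

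### C. Repairer

A repairer takes finitely many steps in each bounded time interval. A step updates the global memory, writes to a node, or reads from a node. The choice of step is determined by the time, the global memory and the failures so far. A step taken at the time of a failure comes after that failure.

A read names a node and a function, and returns the value of that function on the contents of the node. The possible answers form a prefix-free set, for example all strings of a requested length. The cost of the read is the length of the answer. This covers both ordinary repairers and the local-computation repairers of [1].

We treat deterministic repairers. The bounds extend to randomized repairers by conditioning on their random choices.

### D. Recoverer

A recoverer is a function from states to $\{0,1\}^{\mathit{dsize}}$. The source data is *recoverable* at time $t^*$ if the recoverer maps the state at time $t^*$ to $X$.

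## IV. Guide for the lower bound proof

This section is informal. Measure data in units of $\mathit{nsize}$ bits and let $t_0=0$. Let $R(t)$ be the amount read by time $t$. Split the unread part of the start state into $U(t)$, the amount on nodes that have not yet failed, and $L(t)$, the amount lost on nodes that have failed.

If the source data survives, then it is determined by what has been read together with what can still be read. Moreover, the loss cannot exceed the spare capacity. Section V therefore shows

$$U(t)+R(t)\gtrsim N-F,\qquad L(t)\lesssim F.$$

Every node fails at rate $\lambda$, and Section VI deduces

$$L(T)\gtrsim\lambda\int_0^T U(t)\,dt.$$

If $R(t)\le rt$, then the graph of $U$ lies above a triangle with height $N-F$ and base $(N-F)/r$. Hence $\lambda(N-F)^2/(2r)\lesssim F$, which says that

$$\mathit{rrate}=r\cdot\mathit{nsize}\gtrsim\frac{(1-\beta')^2}{2\beta'}\cdot\mathit{erate}.$$

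The factor $2$ in Inequality (1) comes from the area of the triangle.

## V. Measuring unread data

In this section and the next, we fix a repairer and a recoverer and let $t_0=0$. Let $\tau_j>0$ be the time of the first failure of node $j$ after time $0$. Node $j$ is *surviving* at time $t$ if $\tau_j\ge t$.

### A. Transcripts

Fix the failure sequence. The *transcript* at time $t$ is the starting global memory followed by all answers read during $[0,t)$. It determines every step that the repairer takes before $t$.

Given the transcript, let $A_j(t)\subseteq\{0,1\}^{\mathit{nsize}}$ be the set of starting contents of node $j$ that are consistent with it. That is, $a\in A_j(t)$ if node $j$, started with contents $a$ and subjected to its failures and to the writes that the transcript determines, gives the recorded answer to every read addressed to it.

By induction on the steps, a start state produces this transcript exactly when it has the recorded global memory and its node contents lie in

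$$A_1(t)\times\cdots\times A_N(t).\tag{3}$$

Define

$$u_j(t)=\frac{\log_2|A_j(t)|}{\mathit{nsize}},\qquad U(t)=\sum_{j:\,\tau_j\ge t}u_j(t),\qquad L(t)=\sum_{j:\,\tau_j<t}u_j(t),$$

and let $R(t)\cdot\mathit{nsize}$ be the number of bits read during $[0,t)$. For a repairer that simply fetches stored bits, $u_j(t)$ is the fraction of the starting bits of node $j$ that it has not seen.

Three properties follow directly from the definition.

- **(P1)** $0\le u_j(t)\le1$, and $u_j$ is nonincreasing. Hence $U$ is nonincreasing.
- **(P2)** $u_j$ is constant from time $\tau_j$ on, because the node no longer depends on its starting contents.
- **(P3)** $u_j(t)$, $U(t)$ and $L(t)$ depend only on the start state and on the failures strictly before $t$.

### B. Counting lemma

**Counting Lemma V.1.** *Fix the failure sequence and times $0<t\le t^*$. With respect to $X$, each of the following events has probability at most $2^{-\mathit{nsize}}$:*

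*(a) $X$ is recoverable at time $t^*$ and $U(t)+R(t)\le N-F-1$;*

*(b) $X$ is recoverable at time $t^*$ and $L(t)\ge F+1$.*

**Proof.** Partition all possible start states into classes according to their transcripts at time $t$. The values $U,L,R$ at time $t$ are constant on each class. We have

$$\sum_{\text{classes}}2^{-R\cdot\mathit{nsize}}\le2^{\mathit{vsize}},\qquad \sum_{\text{classes}}2^{(U+L)\cdot\mathit{nsize}}=2^{\mathit{vsize}+N\cdot\mathit{nsize}}.\tag{4}$$

The first relation is Kraft's inequality, which says that $\sum_w2^{-|w|}\le1$ for a prefix-free set of binary strings $w$. It applies for each starting memory, because the answers so far determine whether there is another read before $t$ and what that read is. The second relation holds because, by (3), each term is the size of its class.

Suppose two start states in the same class agree on all nodes surviving at $t$. The repairer takes the same steps from both, and every node on which they differ is erased before $t$. So they lead to the same state just before $t$, and hence to the same output of the recoverer at $t^*$.

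The surviving nodes have $2^{U\cdot\mathit{nsize}}$ possible starting contents within a class. Therefore each class accounts for at most $2^{U\cdot\mathit{nsize}}$ recoverable values of $X$.

In case (a) we have $U\le N-F-1-R$, and we sum over classes using the first relation in (4). In case (b) we have $U\le(U+L)-F-1$, and we use the second. In either case the number of values of $X$ is at most

$$2^{\mathit{vsize}+(N-F-1)\cdot\mathit{nsize}}\le2^{\mathit{dsize}-\mathit{nsize}},$$

by Inequality (2). ∎

## VI. Core lower bound

The next lemma is the only place where the distribution of the failures is used.

**Loss Lemma VI.1.** *Fix the start state and $\epsilon>0$. Let $c=\epsilon/(1+\epsilon)$ and*

$$W(t)=(1+\epsilon)^{-L(t)}\cdot\exp\left(c\lambda\int_0^tU(s)\,ds\right).$$

*Then $\mathbf E[W(T)]\le1$ for every $T>0$, with respect to the failure sequence.*

**Proof.** The times $\tau_j$ are almost surely distinct, and $W(0)=1$. By (P2), $L$ is constant between these times, so there $W$ grows at rate $c\lambda UW$. Just after $\tau_j$, it is multiplied by

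$$(1+\epsilon)^{-u_j(\tau_j)}\le1-c\cdot u_j(\tau_j).$$

This inequality is the convexity of $u\mapsto(1+\epsilon)^{-u}$ on $[0,1]$. Adding up the growth and the jumps gives

$$W(T)-1\le c\sum_{j=1}^N\left(\lambda\int_0^{\min(\tau_j,T)}u_j(s)W(s)\,ds-\mathbf 1[\tau_j<T]\,u_j(\tau_j)W(\tau_j)\right).\tag{5}$$

We show that each summand has mean zero. Fix $j$ and condition on all failures of the other nodes. Let $g(s)$ be the value that $u_j(s)W(s)$ would take if node $j$ never failed. Then $g$ is a fixed function, bounded on $[0,T]$. By (P3), $u_j(s)W(s)=g(s)$ for all $s\le\tau_j$. Since $\tau_j$ is still exponential with rate $\lambda$,

$$\mathbf E\left[\lambda\int_0^{\min(\tau_j,T)}g(s)\,ds\right]=\int_0^T\lambda e^{-\lambda s}g(s)\,ds=\mathbf E\big[\mathbf 1[\tau_j<T]\,g(\tau_j)\big].$$

Taking expectations in (5) proves the lemma. ∎

## VII. Main lower bounds

Following [1], write $\mathbf{lnd}(\zeta)=\zeta-\ln(1+\zeta)$ and $\mathbf{lni}(\zeta)=-\ln(1-\zeta)$.

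### A. Read rate lower bound

**Read Rate Theorem VII.1.** *Fix $0<\beta'\le1/2$ and $0<\epsilon\le1$, and let*

$$h=\frac1{\lambda(N-F)},\qquad \rho=(1-\epsilon)\cdot\frac{(1-\beta')^2}{2\beta'}\cdot\mathit{erate},$$

$$\delta_*=7e^{-F\cdot\mathbf{lnd}(\epsilon)}+(M+1)\cdot2^{-\mathit{nsize}}.$$

*For any repairer, recoverer, starting time $t_0$ and fixed time $t^*\ge t_0+Mh$, with probability at least $1-\delta_*$ one or both of the following hold:*

1. *For some $i\in\{1,\dots,M\}$, the average read rate over $[t_0,t_0+ih)$ is at least $\rho$.*
2. *The source data is unrecoverable at time $t^*$.*

**Proof.** Let $t_0=0$ and $T=Mh$. By Counting Lemma V.1 and a union bound, outside an event of probability at most $(M+1)\cdot2^{-\mathit{nsize}}$, recoverability at time $t^*$ implies

$$L(T)<F+1\quad\text{and}\quad U(ih)>N-F-1-R(ih)\ \text{ for }i=1,\dots,M.\tag{6}$$

It remains to bound the probability that (6) holds and statement 1 fails. If statement 1 fails, then for each $i$,

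$$R(ih)<\frac{\rho\cdot ih}{\mathit{nsize}}=(1-\epsilon)(N-F)\cdot\frac iM.$$

Since $U$ is nonincreasing and $M/(N-F)\le2$, it follows from (6) that

$$\begin{aligned}\lambda\int_0^TU(s)\,ds&\ge\frac1{N-F}\sum_{i=1}^MU(ih)\\&\ge M-\frac M{N-F}-(1-\epsilon)\cdot\frac{M+1}2\\&\ge(1+\epsilon)F-\frac52.\end{aligned}$$

Combining this with $L(T)<F+1$, and using $c\le1/2$ and $1+\epsilon\le2$, gives

$$\ln W(T)\ge\epsilon F-\frac54-(F+1)\ln(1+\epsilon)\ge F\cdot\mathbf{lnd}(\epsilon)-\ln(2e^{5/4}).$$

Note that $2e^{5/4}<7$. By Loss Lemma VI.1 and Markov's inequality, this event has probability at most $7e^{-F\cdot\mathbf{lnd}(\epsilon)}$ for each value of $X$. ∎

### B. Poisson failures lower bound

We now state the main theorem of [1]. We write $\epsilon_p$ for the parameter called $\epsilon$ there.

**Poisson Failures Theorem VII.2 (Luby).** *Fix $0<\beta'<1/2$ and $\epsilon_c,\epsilon_d,\epsilon_p>0$. Let*

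$$\delta_c=Me^{-\epsilon_c^2F/4+\epsilon_c},\qquad \delta_d=\frac{Me^{-M(1-2\beta')\,\mathbf{lnd}(\epsilon_d)}}{1+\epsilon_d},$$

$$\delta=\delta_d+2M\left(\delta_c+2^{-\mathit{nsize}}\right)+2(1+\epsilon_d)\,N\,\mathbf{lni}(2\beta')\cdot\frac{e^{-M\,\mathbf{lnd}(\epsilon_p)}}{1+\epsilon_p},$$

$$\Delta=(1+\epsilon_d)(1+\epsilon_p)\cdot\frac{2\,\mathbf{lni}(2\beta')}\lambda.$$

*For any repairer, recoverer and starting time $t_0$, with probability at least $1-\delta$ one or both of the following hold:*

1. *For some $t\in(t_0,t_0+\Delta]$, the average read rate between $t_0$ and $t$ satisfies*
$$\mathit{rrate}\ge\frac{1-\epsilon_c}{(1+\epsilon_d)(1+\epsilon_p)}\cdot\frac{1-\beta'}{\mathbf{lni}(2\beta')}\cdot\mathit{erate}.\tag{7}$$
2. *The source data is unrecoverable at time $t_0+\Delta$.*

**Proof.** Statement 1 is trivial if $\epsilon_c>1$. Otherwise we apply Read Rate Theorem VII.1 with $\epsilon=\epsilon_c$ and $t^*=t_0+\Delta$. Let $y=\beta'/(1-\beta')$, so that

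$$\mathbf{lni}(2\beta')=\ln\frac{1+y}{1-y}\ge2y.$$

There are three comparisons to make.

- *Window.* We have $Mh=2y/\lambda\le\Delta/2$.
- *Rate.* We have $\rho=(1-\epsilon_c)\cdot\frac{1-\beta'}{2y}\cdot\mathit{erate}$, which is at least the right side of (7).
- *Probability.* On $[0,1]$ the derivative of $\mathbf{lnd}$ is $\zeta/(1+\zeta)\ge\zeta/2$, so $\mathbf{lnd}(\epsilon_c)\ge\epsilon_c^2/4$. Since $M\ge2$, we have $7\le2M^2$ and $M+1\le2M$. Hence $\delta_*\le2M(\delta_c+2^{-\mathit{nsize}})\le\delta$. ∎

### C. Lifetime lower bound

The bound also holds on average over an arbitrarily long period.

**Lifetime Corollary VII.3.** *In the setting of Read Rate Theorem VII.1, fix an integer $k\ge M$ and $\eta>0$. With probability at least $1-\delta_*/\eta$, either the source data is unrecoverable at time $t_0+kh$, or the average read rate over $[t_0,t_0+kh)$ is at least $(1-\eta-M/k)\cdot\rho$.*

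**Proof.** Call $a\in\{0,\dots,k-M\}$ *bad* if both statements of the theorem fail for starting time $t_0+ah$ and $t^*=t_0+kh$. Each $a$ is bad with probability at most $\delta_*$. By Markov's inequality, with probability at least $1-\delta_*/\eta$ fewer than $\eta k$ values are bad.

Suppose this is so and the source data is recoverable at $t^*$. Start at $a=0$. If $a$ is bad, move to $a+1$. Otherwise move to $a+i$, with $i$ given by statement 1. Stop once $a>k-M$, at which point $a\le k$. The moves of the second kind cover disjoint intervals of total length at least $(k-M-\eta k)h$, and the average read rate on each is at least $\rho$. ∎

Now fix $0<\beta<1/2$ and let $N\to\infty$. As in [1], assume $\mathit{nsize}\ge N$ and $\mathit{vsize}=o(N\cdot\mathit{nsize})$. Then $\beta'\to\beta$. Taking $\epsilon=N^{-1/3}$ gives $\delta_*\to0$. Take $\eta=\sqrt{\delta_*}$ and any period with $k/M\to\infty$. With probability tending to one, either the source data is lost or

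$$\mathit{rrate}\ge(1-o(1))\cdot\frac{(1-\beta)^2}{2\beta}\cdot\mathit{erate}.$$

Letting $\beta\to0$ gives Inequality (1).

## VIII. Future work

Counting Lemma V.1 holds for every fixed failure sequence. To treat another failure model, such as correlated failures, one therefore needs an analogue of Loss Lemma VI.1. We have considered only Poisson failures, and have not reproved the intermediate result of [1] for prescribed failure times, which our argument does not need. We also do not determine the optimal read rate at a fixed positive overhead.

## IX. Conclusions

Luby's lower bound follows from two facts about unread data. Recoverability forces a slow repairer to leave a large amount of it on the surviving nodes, and random failures destroy it at rate $\lambda$. Comparing the resulting loss with the storage overhead proves the theorem.
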